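\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator*{\Res}{Res}
\newcommand{\om}{\omega}

\title{Linearized Loop Equations in Logarithmic Topological Recursion:\\ A Short Proof of the Dilaton Equations and Variational Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}:
Logarithmic topological recursion adapts the Eynard--Orantin recursion to spectral curves on which $y$ has logarithmic singularities at regular points of $x$. Hock, Marchal and Orantin recently found its dilaton equations and variational formulas, and proved them by separate inductions through the recursion kernel.

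We give a short proof of the dilaton equations, for every admissible spectral curve and in all genera. Both sides solve the linearized loop equations, and a solution of these equations is determined by its one-point data. The same argument gives a single variational formula for the correlators, which covers the standard times, the positions of the logarithmic singularities and their residues.

\tableofcontents

\section{Introduction}

\subsection{From loop equations to dilaton equations}

Topological recursion (TR) \cite{EO} builds a family of multi-differentials $\om_{h,n}$ out of a spectral curve. Among its first properties is the dilaton equation \cite[Theorem 4.7]{EO}, which recovers $\om_{h,n}$ from $\om_{h,n+1}$ by pairing one variable with a primitive of $ydx$. It is this equation that suggests how to define the free energies.

In applications to mirror curves \cite{BKMP}, the functions $x$ and $y$ have logarithmic singularities, and TR can give the wrong answer at special framings \cite{BSu}. Following observations of Hock on the $x$-$y$ duality \cite{Hock}, Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin introduced logarithmic topological recursion (LogTR) \cite{ABDKS}. There, the forms $\om_{h,1}$ receive prescribed poles at certain simple poles of $dy$, called LogTR-vital singularities.

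The dilaton equations of LogTR are the main result of Hock, Marchal and Orantin \cite[Theorem 3.1]{HMO}. They contain a new term, quadratic in the correlators and supported at the vital singularities. The only proof known to us is the one in \cite[Appendix A]{HMO}. It substitutes the recursion into the identity, exchanges nested residues, and splits the result into four contributions, which are then resummed. The case $n=1$ is treated separately, with an auxiliary residue lemma. Two further inductions give the variational formulas for the correlators \cite[Theorems 5.1 and 5.4]{HMO}.

Our proof works with the loop equations and rests on three observations.
\begin{itemize}
\item Multiplying each $\om_{h,n}$ by $2-2h-n$ gives a solution of the \emph{linearized} loop equations.
\item Integrating out one variable of the correlators also gives a solution, because the loop equations with one more variable \emph{are} the linearized loop equations.
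\item A solution is determined by its term of type $(0,1)$ and its poles at the vital singularities.
\end{itemize}
The dilaton equations (Theorem \ref{thm:dilaton}) follow by comparing these data for the first two solutions. The comparison involves no recursion kernel and no nested residues, and it is the same for all $n$. Taking the derivative along a family of spectral curves as the first solution gives the variational formulas (Theorem \ref{thm:var}).

The ideas involved have earlier sources. That loop equations determine polar parts is due, in this setting, to Borot, Eynard and Orantin \cite{BEO} and to Borot and Shadrin \cite{BS}; our Lemma \ref{lem:rigid} is a linearized form of their uniqueness argument. Adding a variable as a derivation is the loop insertion operator of matrix models \cite{ACKM}. Deducing an identity from the uniqueness of a solution is a familiar strategy for Virasoro constraints and Airy structures \cite{KS}. Variational formulas for TR are found in \cite{EO} and \cite[Appendix A]{ABDKS2}, the latter including those of Kazarian. The closest relatives of our Proposition \ref{prop:insertion} are the variational formulas for blobbed TR in \cite{BS}, which are obtained from graph expansions, and those for LogTR in \cite{ABDKS}. We use none of these formulas, nor the dilaton equation of TR, nor any result of \cite{HMO}. The only property of the correlators that we quote without proof is their symmetry.

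\subsection{Plan of the article}

Section \ref{sec:def} recalls LogTR and its standard properties. Section \ref{sec:dilaton} contains the proof of the dilaton equations, and Section \ref{sec:var} treats deformations. For completeness, Appendix \ref{app:basic} derives the standard properties from the recursion. Appendix \ref{app:var} contains the verification needed for deformations; it is not used for the dilaton equations.

\subsection{Notation and reminders}

\begin{itemize}
\item $\Sigma$ is a compact connected Riemann surface with a Torelli marking. A one-form is \emph{normalized} if its $\mathcal A$-periods vanish. A normalized holomorphic one-form is zero.
\item $B$ is the Bergman kernel: the symmetric normalized bi-differential whose only pole is a double pole on the diagonal, with leading coefficient $1$.
\item $I=(z_1,\dots,z_n)$ is a tuple of points of $\Sigma$, and $|I|=n$.
\item $\mathcal S(u)=(e^{u/2}-e^{-u/2})/u$ and $1/\mathcal S(u)=\sum_{h\geq0}\beta_{2h}u^{2h}$. The symbol $[\hbar^d]$ extracts the coefficient of $\hbar^d$.
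\end{itemize}
We need two forms of Cauchy's formula. If $U$ is a union of disjoint discs and $f$ is holomorphic near $\overline U$, then
\begin{equation}\label{eq:cauchy}
\frac1{2\pi i}\oint_{w\in\partial U}f(w)B(w,z)=\Res_{w\to z}f(w)B(w,z)=df(z),\qquad z\in U.
\end{equation}
If $f$ is a meromorphic germ at a point $a$, then
\begin{equation}\label{eq:proj}
-\Res_{w\to a}f(w)B(w,z)=\Res_{w\to a}\Big(\int_a^wB(\cdot,z)\Big)df(w)
\end{equation}
is the normalized one-form in $z$ that is regular away from $a$ and has the same principal part as $df$ at $a$.

\section{LogTR and its standard properties}\label{sec:def}

\subsection{Definition of the recursion}

We adopt the hypotheses and sign conventions of \cite{HMO}.

\begin{definition}[Admissible spectral curve]
An admissible spectral curve $(\Sigma,B,dx,dy)$ consists of $\Sigma$ and $B$ as above and two meromorphic one-forms $dx$, $dy$. The zeros $p_1,\dots,p_N$ of $dx$, called \emph{ramification points}, must be simple, and $dy$ must be regular and nonzero at each of them. The \emph{vital singularities} $a_1,\dots,a_M$ are the simple poles of $dy$ at which $dx$ is regular. We set $\rho_s=\Res_{a_s}dy$.
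\end{definition}

Since $a_s$ is not a ramification point, $\xi_s=x-x(a_s)$ is a local coordinate at $a_s$. Let $U$ be a union of small disjoint discs $U_i\ni p_i$, each stable under the local deck involution $\sigma$ of $x$. We take $\overline U$ away from the poles of $dx$ and $dy$ and from the marked cycles, and fix any primitives $x$, $y$ near $\overline U$. Note that $y(z)-y(\sigma z)$ and $dx(z)$ both have a simple zero at each $p_i$.

\begin{definition}[LogTR \cite{ABDKS}]
Set $\om_{0,1}=ydx$ on $U$ and $\om_{0,2}=B$. For $|I|=n\geq0$ and $2h-1+n>0$, set
\begin{align}
\om_{h,n+1}(z,I)={}&\frac12\sum_{i=1}^N\Res_{q\to p_i}\frac{\int_{\sigma q}^{q}B(z,\cdot)}{\om_{0,1}(q)-\om_{0,1}(\sigma q)}\,R_{h,n}(q,I)\notag\\
&-\delta_{n,0}\sum_{s=1}^M\Res_{q\to a_s}\Big(\int_{a_s}^qB(z,\cdot)\Big)dx(q)\,[\hbar^{2h}]\frac{\rho_s}{\mathcal S(\rho_s^{-1}\hbar\partial_x)}\ln\xi_s(q),\label{eq:logtr}
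\end{align}
where
\[
R_{h,n}(q,I)=\om_{h-1,n+2}(q,\sigma q,I)+\sideset{}{'}\sum_{\substack{h_1+h_2=h\\ I_1\sqcup I_2=I}}\om_{h_1,|I_1|+1}(q,I_1)\,\om_{h_2,|I_2|+1}(\sigma q,I_2).
\]
The prime excludes the terms containing $\om_{0,1}$, and $\om_{-1,n}=0$.
\end{definition}

Replacing $\xi_s$ by another local coordinate centred at $a_s$ changes the logarithm by a holomorphic function, so it does not affect \eqref{eq:logtr}.

\subsection{Poles and loop equations}

For a nonempty tuple $I$ we form the series
\[
W(I)=\sum_{h\geq0}\hbar^{2h-2+|I|}\,\om_{h,|I|}(I).
\]
The only term with a negative power of $\hbar$ is $\hbar^{-1}ydx$. An expression in $z\in U$ is said to be $O(dx^j)$ if, at each order in $\hbar$, its quotient by $dx(z)^j$ is regular at every $p_i$. The remaining variables are always kept away from the points $p_i$ and $a_s$.

\begin{proposition}[Standard properties of LogTR]\label{prop:basic}
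The correlators have the following properties.
\begin{itemize}
\item[\rm(P1)] Each $\om_{h,n}$ is symmetric.
\item[\rm(P2)] For $2h-2+n>0$, the form $\om_{h,n}$ is meromorphic, normalized and residue-free. It has poles only where a variable is at a ramification point or, if $n=1$, at a vital singularity.
\item[\rm(P3)] For $h\geq1$, near $a_s$,
\[
\om_{h,1}=c_{h,s}\,\xi_s^{-2h}dx+\text{regular},\qquad c_{h,s}=(2h-1)!\,\beta_{2h}\,\rho_s^{1-2h}.
\]
\item[\rm(P4)] For every $I$, possibly empty, the loop equations hold:
\begin{align}
W(z,I)+W(\sigma z,I)&=O(dx),\label{eq:LLE}\\
W(z,\sigma z,I)+\sum_{I_1\sqcup I_2=I}W(z,I_1)\,W(\sigma z,I_2)&=O(dx^2).\label{eq:QLE}
\end{align}
\end{itemize}
\end{proposition}

\begin{proof}
In \cite[Section 2]{ABDKS} these properties are the definition of LogTR. The symmetry of the forms produced by \eqref{eq:logtr} holds for any values of the constants $c_{h,s}$. Indeed, they are the symmetric solution of the loop equations constructed in \cite[Section 2.2]{BS} whose only nonzero stable blobs are the logarithmic terms, of type $(h,1)$; see also \cite[Section 4]{ABDKS}. Appendix \ref{app:basic} recalls how (P2)--(P4) follow from \eqref{eq:logtr} and (P1).
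\end{proof}

\section{Dilaton equations}\label{sec:dilaton}

\subsection{The linearized loop equations}

\begin{definition}[Tangent family]\label{def:tangent}
A \emph{tangent family} is a collection $(v_{h,n})_{h\geq0,\,n\geq1}$ with the following two properties.
\begin{itemize}
\item[(T1)] $v_{0,1}$ is a holomorphic one-form near $\overline U$. Every other $v_{h,n}$ is a normalized meromorphic $n$-form on $\Sigma^n$, with poles only where a variable is at a ramification point or, if $n=1$, at a vital singularity.
\item[(T2)] The series $V(I)=\sum_h\hbar^{2h-2+|I|}v_{h,|I|}(I)$ satisfy, for every $I$,
\begin{align}
V(z,I)+V(\sigma z,I)&=O(dx),\label{eq:lin1}\\
V(z,\sigma z,I)+\sum_{I_1\sqcup I_2=I}\big(V(z,I_1)W(\sigma z,I_2)+W(z,I_1)V(\sigma z,I_2)\big)&=O(dx^2).\label{eq:lin2}
\end{align}
\end{itemize}
\end{definition}

Tangent families form a vector space. They are determined by very little data.

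\begin{lemma}[Rigidity]\label{lem:rigid}
If a tangent family has $v_{0,1}=0$, and every $v_{h,1}$ is regular at the vital singularities, then the family is zero.
\end{lemma}

\begin{proof}
Otherwise, choose $v=v_{h,n}\neq0$ with $m=2h-2+n$ minimal, and let $|I|=n-1$. The only negative power of $\hbar$ in $W$ is $\hbar^{-1}ydx$. So the coefficient of $\hbar^m$ in \eqref{eq:lin1} and that of $\hbar^{m-1}$ in \eqref{eq:lin2} give
\[
v(z,I)+v(\sigma z,I)=O(dx),\qquad y(\sigma z)\,v(z,I)+y(z)\,v(\sigma z,I)=O(dx).
\]
Hence $\big(y(z)-y(\sigma z)\big)v(z,I)=O(dx)$. The first factor has only a simple zero at $p_i$, so $v(\cdot,I)$ is regular at every $p_i$. It has no other poles and it is normalized. Thus it vanishes for every $I$, a contradiction.
\end{proof}

\begin{proposition}[Insertion formula]\label{prop:insertion}
Let $(v_{h,n})$ be a tangent family and $f_0$ a primitive of $v_{0,1}$. For $k\geq1$, let $f_k$ be a meromorphic function near the vital singularities such that $v_{k,1}-df_k$ is regular there. Then, for $(h,n)\neq(0,1)$,
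\begin{equation}\label{eq:insertion}
v_{h,n}(I)=\sum_{i=1}^N\Res_{w\to p_i}f_0(w)\,\om_{h,n+1}(w,I)-\sum_{s=1}^M\sum_{k=1}^h\Res_{w\to a_s}f_k(w)\,\om_{h-k,n+1}(w,I).
\end{equation}
\end{proposition}

\begin{proof}
Define
\[
\widetilde V(I)=\ell_w\big[W(w,I)\big],\qquad
\ell[\alpha]=\frac{\hbar^{-1}}{2\pi i}\oint_{\partial U}f_0\,\alpha-\sum_{k\geq1}\hbar^{2k-1}\sum_{s=1}^M\Res_{a_s}f_k\,\alpha .
\]
By \eqref{eq:cauchy}, $\tilde v_{0,1}=df_0=v_{0,1}$ on $U$. By (P2), every other coefficient $\tilde v_{h,n}$ is the right-hand side of \eqref{eq:insertion}.

In \eqref{eq:insertion} the kernel $B$ appears only for $n=1$ and $k=h$. By \eqref{eq:proj}, these terms add up to a normalized form with poles only at the $a_s$, where its principal parts are those of $df_h$. By (P2), all other terms are normalized and have poles only at ramification points. Hence $\widetilde V$ satisfies (T1), and $v_{h,1}-\tilde v_{h,1}$ is regular at the $a_s$.

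Now write the loop equations \eqref{eq:LLE} and \eqref{eq:QLE} for the tuple $(w,I)$. In each product, $w$ belongs to exactly one factor, so by symmetry they read
\begin{align*}
W(w,z,I)+W(w,\sigma z,I)&=O(dx),\\
W(w,z,\sigma z,I)+\sum_{I_1\sqcup I_2=I}\big(W(w,z,I_1)W(\sigma z,I_2)+W(z,I_1)W(w,\sigma z,I_2)\big)&=O(dx^2).
\end{align*}
The functional $\ell_w$ integrates over fixed circles that avoid the ramification points, so it commutes with Laurent expansion in $z$ at $p_i$. Applying it gives (T2) for $\widetilde V$. Lemma \ref{lem:rigid} now shows that $V-\widetilde V=0$.
\end{proof}

\subsection{Proof of the dilaton equations}

The following statement is \cite[Theorem 3.1]{HMO}.

\begin{theorem}[Dilaton equations]\label{thm:dilaton}
Let $(\Sigma,B,dx,dy)$ be admissible, and let $\Phi$ be any primitive of $ydx$ near the ramification points. Then $\Res_{w\to z}\Phi(w)\om_{0,2}(w,z)=\om_{0,1}(z)$. Moreover, let $h\geq0$ and $n\geq1$ with $(h,n)\neq(0,1)$, and let $I=(z_1,\dots,z_n)$ avoid the ramification points and the vital singularities. Then
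\begin{align}
(2-2h-n)\,\om_{h,n}(I)={}&\sum_{i=1}^N\Res_{w\to p_i}\Phi(w)\,\om_{h,n+1}(w,I)\notag\\
&-\sum_{s=1}^M\Res_{w\to a_s}\frac{x(w)-x(a_s)}{dx(w)}\sum_{k=1}^h\om_{k,1}(w)\,\om_{h-k,n+1}(w,I).\label{eq:dilaton}
\end{align}
\end{theorem}

\begin{proof}
The first identity is \eqref{eq:cauchy}. For the second, take $V=-\hbar\,\partial_\hbar W$, that is,
\[
v_{h,n}=(2-2h-n)\,\om_{h,n}.
\]
The loop equations do not contain $\hbar$ explicitly, so applying $-\hbar\,\partial_\hbar$ to them gives (T2). Property (T1) follows from (P2), since $v_{0,1}=ydx$ and $v_{0,2}=0$. Take $f_0=\Phi$, and take $f_k=\xi_s\,\om_{k,1}/dx$ near $a_s$. By (P3), $f_k=c_{k,s}\,\xi_s^{1-2k}+\text{regular}$, so
\[
df_k=(1-2k)\,\om_{k,1}+\text{regular}=v_{k,1}+\text{regular}.
\]
With these choices, \eqref{eq:insertion} is \eqref{eq:dilaton}.
\end{proof}

\begin{remark}
The values of the constants $c_{k,s}$ play no role, so the theorem does not depend on the sign convention for the logarithmic term. What matters is that the pole of $\om_{k,1}$ is a pure power $\xi_s^{-2k}$. Its primitive is then divided by $1-2k$, which cancels the weight $2-2k-1$ of $\om_{k,1}$. This explains the shape of the second line of \eqref{eq:dilaton}.
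\end{remark}

\begin{example}
Let $\Sigma=\mathbb P^1$, $x=z$ and $y=\rho\ln(z-a)$. There are no ramification points. For $h\geq1$ we have $\om_{h,1}=c_h(z-a)^{-2h}dz$ and $\om_{h,2}=0$. The right-hand side of \eqref{eq:dilaton} for $n=1$ is
\[
-\Res_{w\to a}c_h(w-a)^{1-2h}\frac{dw\,dz}{(z-w)^2}=(1-2h)\,\om_{h,1}(z),
\]
as it should be.
\end{example}

\section{Variational formulas}\label{sec:var}

\subsection{A formula for deformations at fixed $x$}

Families of spectral curves are a second source of tangent families.

\begin{definition}[Deformation at fixed $x$]\label{def:deformation}
Consider admissible spectral curves depending holomorphically on a small parameter $t$, together with their primitives $x,y$ on the discs, their $N$ ramification points and their $M$ vital singularities. We call this family a \emph{deformation at fixed $x$} if, outside a compact subset of $U$, the surface, its marking, and $dx$ with its local primitives do not depend on $t$. A dot denotes the derivative at $t=0$, taken at a fixed point outside $U$ and at a fixed value of $x$ inside $U$.
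\end{definition}

The simplest case is when $\Sigma$ and $dx$ are constant and only $dy$ varies; the dot is then the ordinary derivative. The definition also lets the branch points $x(p_i)$ move, as in \cite{EO}. We write $x_s=x(a_s)$, a function of $t$.

\begin{theorem}[General variational formula]\label{thm:var}
For a deformation at fixed $x$, the form $\dot y\,dx$ is holomorphic on $U$. Let $\dot\Phi$ be a primitive of it. For $n\geq1$ and $(h,n)\neq(0,1)$,
\begin{align}
\dot\om_{h,n}(I)={}&\sum_{i=1}^N\Res_{w\to p_i}\dot\Phi(w)\,\om_{h,n+1}(w,I)\notag\\
&+\sum_{s=1}^M\Res_{w\to a_s}\frac{\dot x_s-(\dot\rho_s/\rho_s)\,\xi_s(w)}{dx(w)}\sum_{k=1}^h\om_{k,1}(w)\,\om_{h-k,n+1}(w,I).\label{eq:var}
\end{align}
\end{theorem}

\begin{proof}
Differentiating the loop equations shows that $(\dot\om_{h,n})$ is a tangent family; the details are in Appendix \ref{app:var}. By (P3), the principal part of $\om_{k,1}$ at $a_s$ is a constant times $\rho_s^{1-2k}(x-x_s)^{-2k}dx$. Its derivative in $t$ is
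\[
c_{k,s}\,d\Big(\frac{\dot\rho_s}{\rho_s}\,\xi_s^{1-2k}-\dot x_s\,\xi_s^{-2k}\Big).
\]
We may therefore apply Proposition \ref{prop:insertion} with $f_0=\dot\Phi$ and $f_k=\big((\dot\rho_s/\rho_s)\xi_s-\dot x_s\big)\,\om_{k,1}/dx$.
\end{proof}

\subsection{Vital singularities and standard times}

We now recover the formulas of \cite[Theorem 5.4]{HMO} and \cite[Theorem 5.1]{HMO}, in that order. In both, $n\geq1$ and $(h,n)\neq(0,1)$.

\begin{corollary}[Moving a vital singularity]
Keep $\Sigma$ and $dx$ fixed, and move $a_r$ by adding $\rho_r\int_{a_r}^{a_r(t)}B$ to $dy$. Let $d_{a_r}$ be the differential with respect to its position, and let $d_{a_r}\Phi$ be a primitive of $d_{a_r}[y]\,dx$ on $U$. Then
\begin{align*}
d_{a_r}\om_{h,n}(I)={}&\sum_{i=1}^N\Res_{w\to p_i}d_{a_r}\Phi(w)\,\om_{h,n+1}(w,I)\\
&+\Res_{w\to a_r}\frac{dx(a_r)}{dx(w)}\sum_{k=1}^h\om_{k,1}(w)\,\om_{h-k,n+1}(w,I).
\end{align*}
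\end{corollary}

\begin{proof}
In \eqref{eq:var}, all $\dot\rho_s$ vanish, $\dot x_s=0$ for $s\neq r$, and $\dot x_r=dx(a_r)\cdot\dot a_r$.
\end{proof}

\begin{corollary}[Standard times]
Consider a deformation at fixed $x$ that preserves all $x_s$ and $\rho_s$. Suppose that $\dot y\,dx=\int_{q\in\Gamma}\Lambda(q)B(q,\cdot)$ on $U$, for a compact contour $\Gamma$ disjoint from $\overline U$ and a continuous function $\Lambda$ on $\Gamma$. Then
\[
\dot\om_{h,n}(I)=\int_{q\in\Gamma}\Lambda(q)\,\om_{h,n+1}(q,I).
\]
\end{corollary}

\begin{proof}
The second line of \eqref{eq:var} vanishes. In the first, take $\dot\Phi(w)=\int_\Gamma\Lambda(q)\int_{p_i}^wB(q,\cdot)$ on $U_i$. By (P2) and \eqref{eq:proj},
\[
\sum_{i=1}^N\Res_{w\to p_i}\Big(\int_{p_i}^wB(q,\cdot)\Big)\om_{h,n+1}(w,I)=\om_{h,n+1}(q,I).\qedhere
\]
\end{proof}

Irregular times, monodromies and filling fractions correspond to taking for $\Gamma$ a small loop around a pole, a path between two poles, and a $\mathcal B$-cycle.

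\begin{remark}
Formula \eqref{eq:var} also allows the residues $\rho_s$ to vary, a case left aside in \cite{HMO}. For the rescaling $y\mapsto e^ty$, the recursion multiplies $\om_{h,n}$ by $e^{(2-2h-n)t}$, and \eqref{eq:var} becomes \eqref{eq:dilaton}. The dilaton equations are thus themselves variational formulas, which accounts for the resemblance between the two observed in \cite[Section 5]{HMO}.
\end{remark}

\section{Conclusion and further directions}

The dilaton equations and the variational formulas for the correlators of LogTR are instances of one identity, \eqref{eq:insertion}. In each case, one only has to read off the term of type $(0,1)$ and the poles at the vital singularities. Two directions remain open to this method.
\begin{itemize}
\item \textbf{Free energies:} The loop equations constrain only the correlators with $n\geq1$. We have not reproved the variational formulas for the free energies defined in \cite{HMO}, and it would be useful to reach them by a similar argument.
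\item \textbf{Higher ramification:} The proof of Proposition \ref{prop:insertion} uses the form of the loop equations only through the fact that an extra variable acts as a derivation. One may expect it to extend whenever an analogue of Lemma \ref{lem:rigid} holds.
\end{itemize}

\appendix

\section{Proof of (P2)--(P4) in Proposition \ref{prop:basic}}\label{app:basic}

Let $2h-1+n>0$, and set
\[
\alpha(z)=\om_{h,n+1}(z,I),\qquad \theta(z)=\frac{R_{h,n}(z,I)}{\om_{0,1}(z)-\om_{0,1}(\sigma z)}.
\]
By (P1), $R_{h,n}$ is $\sigma$-invariant. So $\theta$ is odd and has no residue at $p_i$. Substituting $q\mapsto\sigma q$ in half of the integral turns the first line of \eqref{eq:logtr} into
\[
\sum_i\Res_{q\to p_i}\Big(\int_{p_i}^qB(z,\cdot)\Big)\theta(q).
\]
By \eqref{eq:proj}, this is the normalized form with poles only at the $p_i$ and with the principal parts of $\theta$. Since $\partial_x^{2h}\ln\xi_s=-(2h-1)!\,\xi_s^{-2h}$, the second line of \eqref{eq:logtr} is likewise the normalized form with principal parts $\delta_{n,0}\,c_{h,s}\xi_s^{-2h}dx$ at the $a_s$. This proves (P3), and (P2) in the first variable. Symmetry gives (P2) in the others.

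A regular $\sigma$-invariant one-form on $U$ is $O(dx)$. As $\alpha-\theta$ is regular at $p_i$ and $\theta$ is odd, this applies to $\alpha(z)+\alpha(\sigma z)$, which gives the linear loop equation. The corresponding coefficient of \eqref{eq:QLE} is
\begin{multline*}
R_{h,n}(z,I)+\om_{0,1}(z)\alpha(\sigma z)+\om_{0,1}(\sigma z)\alpha(z)\\
=\big(y(z)-y(\sigma z)\big)dx\,\big(\theta(z)-\alpha(z)\big)+y(z)\,dx\,\big(\alpha(z)+\alpha(\sigma z)\big),
\end{multline*}
and both terms on the right are $O(dx^2)$. Finally, for $h=0$ and $|I|\leq1$, the coefficient of \eqref{eq:LLE} is a regular $\sigma$-invariant one-form, and that of \eqref{eq:QLE} is $dx$ times such a form. This proves (P4).\qed

\section{Completion of the proof of Theorem \ref{thm:var}}\label{app:var}

We check that $(\dot\om_{h,n})$ satisfies Definition \ref{def:tangent}. Put $b_i(t)=x(p_i(t))$ and use the coordinate $\zeta=\sqrt{x-b_i(t)}$ on $U_i$, in which $\sigma$ is $\zeta\mapsto-\zeta$. The kernel $B$ depends holomorphically on $t$. By \eqref{eq:logtr}, so do all correlators, with pole orders bounded in $t$.

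\emph{Property} (T1). In each variable, the derivative at fixed $x$ is the derivative at fixed $\zeta$ minus the Lie derivative along $\frac{\dot b_i}{2\zeta}\partial_\zeta$. The only new poles it creates are therefore at ramification points. In particular $\dot y$ has at most a simple pole at $p_i$, so $\dot\om_{0,1}=\dot y\,dx$ is holomorphic. Away from the $p_i$, the singular part of $B$ on the diagonal is constant in any $t$-independent coordinate, so $\dot B$ has no pole along the diagonal. The $\mathcal A$-periods vanish for all $t$, hence so do their derivatives. Together with (P2), this gives (T1).

\emph{Property} (T2). Divide the left-hand sides of \eqref{eq:LLE} and \eqref{eq:QLE} by $dx$ and $dx^2$ respectively. At each order in $\hbar$, the quotients are $\sigma$-invariant and regular at $\zeta=0$. They are thus holomorphic functions of $(\zeta^2,t)$, that is, of $(x,t)$, and so are their $t$-derivatives at fixed $x$. This derivative commutes with $\sigma$ and annihilates $dx$, so the Leibniz rule gives \eqref{eq:lin1} and \eqref{eq:lin2} for $V=\dot W$.\qed

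\end{document}
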